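\documentclass[11pt]{amsart}

\usepackage{mathtools, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

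\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\title{Manifolds with a finite product eigenbasis are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed Riemannian manifold admits a finite product eigenbasis if the product of any two Laplace eigenfunctions is a finite sum of eigenfunctions. We prove that every such manifold, in any dimension, is real algebraic. After inverting a single positive function, the span of the eigenfunctions becomes the coordinate ring of a smooth affine variety, the manifold is a component of its real locus, and the metric is algebraic. No bound on the sums is assumed. We also show that this structure need not come from a group, by constructing examples which are not the base of any Riemannian submersion from a compact homogeneous space.
\end{abstract}

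\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $(M,g)$ denotes a smooth Riemannian manifold of dimension $n$ which is closed and connected, and $\Delta=-\operatorname{div}\nabla$ is its Laplacian. We write $\{\phi_i\}_{i=0}^\infty$ for a real orthonormal eigenbasis, with eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$. The multiplication table of this basis,
\begin{equation}
\label{eq:table}
    \phi_i\phi_j=\sum_k c_{ijk}\,\phi_k,\qquad c_{ijk}=\int_M\phi_i\phi_j\phi_k\,d\mathrm{vol}_g,
\end{equation}
determines $(M,g)$ once the eigenvalues are known \cite{Connes, SS}. One would like to know which geometries have a simple table. Schildkraut and Speciel \cite{SS} showed that the sums in \eqref{eq:table} can all be made to have at most two terms exactly on flat tori. Greilhuber and Speciel \cite{GS} showed that they can be made to have boundedly many terms exactly on flat manifolds. This paper concerns the weakest condition of this kind.

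\begin{defn}
    Let $\cA=\cA(M,g)$ be the real vector space of finite sums of eigenfunctions. Following \cite{SS}, we say that $(M,g)$ admits a \emph{finite product eigenbasis} if every sum in \eqref{eq:table} is finite, that is, if $\cA$ is an algebra.
\end{defn}

\noindent Compact homogeneous spaces have this property. The problem of describing all manifolds which have it was raised by Lin, Mendes, and Radeschi \cite[Question~3]{LMR} and again in \cite[Problem~1.12]{SS}, where it is suggested that the property signals a hidden algebraic structure. In \cite[Open problem~1]{GS}, it is asked whether $\cA$ must be finitely generated. The difficulty is that the hypothesis is purely qualitative. It says nothing about how many terms a product has or how high their frequencies are.

Our first main result produces the algebraic structure.

\begin{theorem}
\label{thm:main}
    Suppose that $(M,g)$ admits a finite product eigenbasis. Then there is a function $s\in\cA$, strictly positive on $M$, with the following properties.
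    \begin{enumerate}[(a)]
        \item The algebra $\cA[1/s]$ is finitely generated, and $X=\Spec\cA[1/s]$ is a smooth affine variety over $\R$ of dimension $n$.
        \item Evaluation of functions is a diffeomorphism from $M$ onto a connected component of $X(\R)$.
        \item The metric $g$ is the restriction of a regular nondegenerate symmetric $2$-tensor on $X$.
    \end{enumerate}
\end{theorem}

\noindent Concretely, finitely many eigenfunctions embed $M$ as a component of a real algebraic set, and every other eigenfunction is a polynomial in these divided by a power of $s$. This settles the finite generation problem of \cite{GS} up to one nowhere vanishing denominator. It follows that any $n+1$ eigenfunctions satisfy a nontrivial polynomial relation. So do any $n+1$ scalar curvature invariants, since these are regular functions on $X$ by (c). The latter is an obstruction which can be tested on any open subset of $M$.

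The proof has two main steps. We shall see that $\cA$ is an integral domain, and we write $\cK$ for its field of fractions. In Section~\ref{sec:finite-type}, we show

\begin{prop}
\label{prop:finite-type}
    If $(M,g)$ admits a finite product eigenbasis, then $\cK$ is a finitely generated field extension of $\R$.
\end{prop}

\noindent The point is that, for an eigenfunction $u$, the leading part of $\Delta^k(u^2)$ is a multiple of the squared length of the $k$th derivative of $u$. A linear relation among the functions $\Delta^k(u^2)$ therefore confines the high derivatives of $u$ to an ellipsoid determined by the lower ones.

At this stage $M$ lies Zariski densely in a variety which could have dimension larger than $n$. In Sections~\ref{sec:transverse} and~\ref{sec:algebraic}, we rule out the extra dimensions.

\begin{prop}
\label{prop:trdeg}
    If $(M,g)$ admits a finite product eigenbasis, then $\cK$ has transcendence degree $n$ over $\R$.
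\end{prop}

\noindent We show that the extra directions form a vector bundle over all of $M$, and that $\Delta$ extends to an elliptic operator acting on functions together with their first derivatives in those directions. The eigenfunctions of $M$ already supply a complete system of eigenvectors for this larger operator. A nonzero bundle would contribute further eigenvectors, for which there is no room. Theorem~\ref{thm:main} follows from Proposition~\ref{prop:trdeg} by a short argument in commutative algebra.

Since a variety is described by finitely many numbers, Theorem~\ref{thm:main} has consequences for the inverse problem. We derive the next two statements in Appendix~\ref{sec:reconstruction}.

\begin{cor}
\label{cor:reconstruction}
    If $(M,g)$ admits a finite product eigenbasis, then there is an integer $K$ with the following property. Let $(M',g')$ be any closed connected Riemannian $n$-manifold with an orthonormal eigenbasis for which $\lambda_i'=\lambda_i$ and $c'_{ijk}=c_{ijk}$ whenever $i,j\leq K$ and $k\geq0$. Then $(M',g')$ is isometric to $(M,g)$.
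\end{cor}

\begin{cor}
\label{cor:spectrum}
    If $(M,g)$ admits a finite product eigenbasis, then all of its eigenvalues are algebraic over a single finitely generated subfield of $\R$.
\end{cor}

\subsection{Homogeneous spaces}

It is tempting to look for a group behind Theorem~\ref{thm:main}. The manifold itself need not be locally homogeneous, as was shown on $\Sph^7$ in \cite[Theorem~C]{GS}; Example~\ref{ex:bundle} below does the same in dimension four. However, every example we have found in the literature is the base of a Riemannian submersion from a compact homogeneous space, and owes its finite products to the Peter--Weyl theorem. Our second main result shows that this mechanism does not account for all examples.

\begin{theorem}
\label{thm:exotic}
    For every $n\geq9$, there is a closed connected Riemannian $n$-manifold which admits a finite product eigenbasis and is not the base of any Riemannian submersion from a compact homogeneous Riemannian manifold.
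\end{theorem}

\noindent The construction, given in Section~\ref{sec:exotic}, is an explicit metric on $\Sph^1\times T^4\times\Sph^4$. Each Fourier mode of the torus is handled by a change of variables, and the change of variables depends on the mode.

\subsection{Future work}

Theorem~\ref{thm:main} turns the classification problem into one in real algebraic geometry, and Theorem~\ref{thm:exotic} shows that its answer is not a list of quotients of homogeneous spaces. We do not obtain a complete list. Nor do we remove the denominator: our arguments use the positivity of $g$, and so give no information at points of $\Spec\cA$ far from $M$.

\begin{prob}
    Can one always take $s=1$ in Theorem~\ref{thm:main}?
\end{prob}

\noindent Every closed manifold carries a real algebraic structure, so Theorem~\ref{thm:main} alone does not restrict the topology of $M$. The known examples suggest the following question.

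\begin{prob}
    If $(M,g)$ admits a finite product eigenbasis, must $\pi_1(M)$ be virtually abelian?
\end{prob}

\section{Background and Examples}
\label{sec:examples}

On a real-analytic manifold, the constants $c_{ijk}$ decay exponentially in $\sqrt{\lambda_k}$ \cite{Zelditch}, and a uniform version of this decay characterizes analyticity \cite[Theorem~A]{GS}. Exact vanishing is much rarer. It fails on arithmetic hyperbolic surfaces (see \cite[Example~2.3]{SS}). For a generic metric in dimension at least two, F\"urst, Hekkelman, and Leimbach \cite{FHL} proved that the nonconstant basis elements are algebraically independent, which is the opposite extreme to Theorem~\ref{thm:main}.

Algebraicity is classically proved by counting. If every product of $k$ eigenfunctions from a fixed finite list involved only eigenvalues of size $O(k^2)$, then Weyl's law would place these products in a space of dimension $O(k^n)$, and Proposition~\ref{prop:trdeg} would follow. A bound of this kind is built into the polynomial models of Bakry, Orevkov, and Zani \cite{BOZ}, where the operator is assumed to preserve the degree of polynomials. It also holds on compact homogeneous spaces, where $\cA$ is known to be finitely generated \cite[Lemma~9]{LMR}. In our setting no such bound is available, and the proof does not use one.

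From now on we write $L=-\Delta$ and
\begin{equation}
\label{eq:gamma}
    \Gamma(f,h)=\langle\nabla f,\nabla h\rangle=\tfrac12\big(L(fh)-fLh-hLf\big).
\end{equation}
If $\cA$ is an algebra, then it is closed under $\Gamma$. The eigenfunction expansion of a smooth function converges smoothly, so $\cA$ is dense in $C^\infty(M)$. In particular, finitely many eigenfunctions embed $M$ in a Euclidean space. The following criterion, a form of the maximality argument in \cite[Section~3]{LMR}, will be used repeatedly.

\begin{lemma}
\label{lem:criterion}
    Let $\cP\subset C^\infty(M)$ be a unital subalgebra which separates points and is a union of finite-dimensional $L$-invariant subspaces. Then $\cP=\cA$. This applies in particular to any $L$-invariant unital algebra contained in $\cA$ which separates points.
\end{lemma}

\begin{proof}
    Since $L$ is symmetric, $\cP$ is the direct sum of its intersections with the eigenspaces. If one of these intersections were proper, some nonzero eigenfunction would be orthogonal to $\cP$. But $\cP$ is dense in $C(M)$ by the Stone--Weierstrass theorem.
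\end{proof}

\begin{exa}[Sums of squares]
\label{ex:squares}
    Let a compact Lie group $G$ act transitively on $M$, and regard a basis $X_1,\dots,X_d$ of its Lie algebra as vector fields on $M$. The tensor $\sum X_a\otimes X_a$ is dual to a metric $g$, and the orbit map $G\to M$ is a Riemannian submersion for the right-invariant metric making the $X_a$ orthonormal. If the volume form of $g$ is $G$-invariant, then $L=\sum X_a^2$. This operator preserves every finite-dimensional $G$-invariant space of smooth functions, so $(M,g)$ admits a finite product eigenbasis by Lemma~\ref{lem:criterion}. The metric itself need not be $G$-invariant. For instance, one may slightly rescale the round metric on $\Sph^7$ along pointwise orthonormal Killing fields, which is how the examples of \cite{GS} arise.
\end{exa}

\begin{exa}[A sphere bundle]
\label{ex:bundle}
    Let $X_1,X_2,X_3$ be the standard left-invariant frame on $\Sph^3$, and let $Y$ be a rotation field of period $2\pi$ on $\Sph^2$. Let $M$ be the quotient of $\Sph^3\times\Sph^2$ by the free circle action generated by $X_3+Y$. Give $M$ the metric for which the projection is isometric on the distribution spanned by $X_1$, $X_2$, and $T\Sph^2$. This is a connection metric of the type studied in \cite{BBB}. Its volume is a constant multiple of the pushforward of the product measure, so $L$ acts on invariant functions as $X_1^2+X_2^2+L_{\Sph^2}$. This operator does not raise the degree of polynomials on $\Sph^3\times\Sph^2\subset\R^7$, and Lemma~\ref{lem:criterion} applies to the invariant polynomials. Thus $M\cong\C P^2\#\overline{\C P^2}$, which carries no locally homogeneous metric at all, admits a finite product eigenbasis.
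\end{exa}

\section{Deducing Finite Type From Finite Products}
\label{sec:finite-type}

In this section and the next two, we assume that $\cA$ is an algebra. We first use elements of $\cA$ as coordinates, which turns the eigenvalue equations into a closed system (Lemmas~\ref{lem:analytic} and~\ref{lem:sandwich}). We then derive a quadratic identity for the derivatives of its solution (Lemma~\ref{lem:quadratic}), and deduce Proposition~\ref{prop:finite-type}.

Fix $q\in M$. Choose $x^1,\dots,x^n\in\cA$ which vanish at $q$ and form coordinates on a connected neighborhood $U$ of $q$. In these coordinates,
\begin{equation}
\label{eq:L}
    L=\sum_{i,j}g^{ij}\partial_i\partial_j+\sum_i b^i\partial_i,\qquad g^{ij}=\Gamma(x^i,x^j)\in\cA,\qquad b^i=Lx^i\in\cA.
\end{equation}
The function $\sigma=\det(g^{ij})\in\cA$ is positive on $U$. Choose eigenfunctions $u_1,\dots,u_N$ which embed $M$ and whose linear span contains all of the $x^i$, $g^{ij}$, and $b^i$. Write $Lu_a=-\mu_au_a$.

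\begin{lemma}
\label{lem:analytic}
    On $U$, every element of $\cA$ is a real-analytic function of $x$.
\end{lemma}

\begin{proof}
    The coefficients in \eqref{eq:L} are linear combinations of $u_1,\dots,u_N$. The equations $Lu_a=-\mu_au_a$ therefore form a quasilinear elliptic system for $(u_1,\dots,u_N)$ with polynomial nonlinearity. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}. Any given eigenfunction may be included among the $u_a$, so the lemma follows.
\end{proof}

These charts thus form an analytic atlas in which the elements of $\cA$ are analytic. As $M$ is connected, taking germs at $q$ embeds $\cA$ in the ring $\cO=\R\{x\}$ of convergent power series. Hence $\cA$ is a domain, and $\cK$ is a subfield of the field of fractions $\cF$ of $\cO$.

Let $R_k\subset\cO$ be the unital $\R$-algebra generated by the derivatives $\partial^Iu_a$ with $|I|\leq k$, and let $R=\bigcup_kR_k$.

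\begin{lemma}
\label{lem:sandwich}
    We have $\cA\subset R\subset\cA[1/\sigma]$, and each $\partial_i$ is a derivation of $\cK$.
\end{lemma}

\begin{proof}
    The inverse matrix $(g_{ij})$ has entries in $\cA[1/\sigma]$, and $\partial_if=\sum_jg_{ij}\Gamma(x^j,f)$. So $\partial_i$ preserves $\cA[1/\sigma]$ and $\cK$, and $R\subset\cA[1/\sigma]$. By \eqref{eq:L}, $L$ preserves $R$. Thus $R\cap\cA$ is an $L$-invariant algebra containing the $u_a$, and it equals $\cA$ by Lemma~\ref{lem:criterion}.
\end{proof}

For $k\geq1$, let $J_k$ be the vector of all derivatives $\partial^Iu_a$ with $|I|=k$, and put
\[
    Q_k(J_k)=\sum_a\sum_{i_1,j_1,\dots,i_k,j_k}g^{i_1j_1}\cdots g^{i_kj_k}\,(\partial_{i_1}\cdots\partial_{i_k}u_a)(\partial_{j_1}\cdots\partial_{j_k}u_a).
\]
Here $Q_k$ is a quadratic form with coefficients in $R_0$, and it is positive definite at each point of $U$. Let $T_k$ be the $R_{k-1}$-module generated by $1$ and the entries of $J_k$. It consists of the expressions which are affine in the derivatives of order $k$.

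\begin{lemma}
\label{lem:quadratic}
    For all sufficiently large $k$, we have $Q_k(J_k)\in T_k$.
\end{lemma}

\begin{proof}
    Note that $T_k\subset R_k\subset T_{k+1}$ and $\partial_iR_k\subset T_{k+1}$. Differentiating the eigenvalue equation gives
    \[
        L\partial^Iu_a=-\mu_a\partial^Iu_a-\sum_{0\neq I'\leq I}\binom{I}{I'}\Big(\sum_{i,j}\partial^{I'}g^{ij}\,\partial^{I-I'}\partial_i\partial_ju_a+\sum_i\partial^{I'}b^i\,\partial^{I-I'}\partial_iu_a\Big)\in T_{|I|+1}.
    \]
    By the product rule \eqref{eq:gamma}, it follows that $LR_k\subset R_{k+1}$.

    Let $k\geq1$, and let $v$ and $w$ be entries of $J_k$. For $c\in R_{k-1}$, each term of
    \[
        L(cv)=vLc+cLv+2\Gamma(c,v)
    \]
    lies in $T_{k+1}$, and so does $Lc$. Hence $LT_k\subset T_{k+1}$. In the same way, for $c\in R_0$ we have $L(cvw)-2c\,\Gamma(v,w)\in T_{k+1}$, and therefore
    \[
        L\big(Q_k(J_k)\big)-2Q_{k+1}(J_{k+1})\in T_{k+1}.
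    \]
    Set $F=\sum_au_a^2$. Since $LF=2Q_1(J_1)-2\sum_a\mu_au_a^2$, induction gives
    \[
        L^kF-2^kQ_k(J_k)\in T_k\qquad\text{for all }k\geq1.
    \]
    But $F\in\cA$, so the functions $L^kF$ span a finite-dimensional space, which lies in some $R_m$. For $k>m$, we conclude that $L^kF\in T_k$, and hence that $Q_k(J_k)\in T_k$.
\end{proof}

The next argument uses the standard device of ranking derivatives, as in \cite{Kolchin}. It shows that $J_k$ is eventually a generic point of an affine space. Lemma~\ref{lem:quadratic} places this affine space inside an ellipsoid, so it must be a point.

\begin{proof}[Proof of Proposition~\ref{prop:finite-type}]
    Let $K_k$ be the field of fractions of $R_k$, so that $\cK=\bigcup_kK_k$. Order the pairs $(I,a)$ first by $|I|$, then by $a$, and then lexicographically in $I$. This order is preserved by adding a fixed multi-index to $I$. Call $(I,a)$ \emph{bound} if $\partial^Iu_a$ is algebraic over the field generated over $\R$ by the earlier derivatives, and \emph{free} otherwise.

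    Suppose that $(I,a)$ is bound and $|I|=k-1$, and write $v=\partial^Iu_a$. Clearing denominators in the minimal polynomial of $v$ gives a real polynomial relation $P(v,w_1,\dots,w_p)=0$, where the $w_j$ are earlier derivatives and $P_v(v,w)\neq0$. Differentiating it, we find
    \begin{equation}
    \label{eq:prolong}
        \partial_iv=-\sum_j\frac{P_{w_j}(v,w)}{P_v(v,w)}\,\partial_iw_j.
    \end{equation}
    Thus $\partial_iv$ is a $K_{k-1}$-linear combination of derivatives which precede it, and in particular it is bound. For each $a$, the set of bound multi-indices is therefore closed upward, and by Dickson's lemma it has finitely many minimal elements. So, for large $k$, every bound derivative of order $k$ is of the form \eqref{eq:prolong}.

    Fix such a $k$, large enough for Lemma~\ref{lem:quadratic} as well. Let $t_1,\dots,t_\ell$ be the free derivatives of order $k$. They are algebraically independent over $K_{k-1}$. Using \eqref{eq:prolong} inductively along the order, we can write
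    \[
        J_k=\zeta_0+t_1\zeta_1+\dots+t_\ell\zeta_\ell,
    \]
    where the vectors $\zeta_j$ have entries in $K_{k-1}$, and $\zeta_j$ has an entry equal to $1$ for each $j\geq1$. By Lemma~\ref{lem:quadratic}, $Q_k(J_k)$ is a polynomial of degree at most one in $t_1,\dots,t_\ell$ over $K_{k-1}$. If $\ell\geq1$, comparing coefficients of $t_1^2$ gives $Q_k(\zeta_1)=0$. This contradicts positive definiteness at any point of $U$ where the denominators of $\zeta_1$ do not vanish. Hence $\ell=0$, and $K_k=K_{k-1}$ for all large $k$.
\end{proof}

\section{Transverse Derivations}
\label{sec:transverse}

Write the transcendence degree of $\cK$ as $n+r$. We keep the chart centered at $q$, and fix $m$ so that $\cK$ is the field of fractions of $R_m$ and Lemma~\ref{lem:quadratic} holds for all $k>m$. All derivations are understood to be $\R$-linear. Let $\Theta$ be the $\cK$-vector space of derivations of $\cK$ which annihilate $x^1,\dots,x^n$. It has dimension $r$, and one should think of its elements as rational vector fields transverse to $M$.

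For $\theta\in\Theta$, the functions $\theta f$ might have poles at $q$, of order growing with the complexity of $f\in\cA$. We show in Lemma~\ref{lem:bounded-poles} that the order is bounded, and in Lemma~\ref{lem:frame} that a suitable basis of $\Theta$ produces no poles at all. This is the main technical step, since Section~\ref{sec:algebraic} requires a bundle over every point of $M$.

Let $\nu\colon\cF^\times\to\Z$ be the order of vanishing at $q$, with $\nu(f_1/f_2)=\nu(f_1)-\nu(f_2)$ and $\nu(0)=\infty$. Introduce indeterminates $\xi=(\xi^1,\dots,\xi^n)$ and $\tau$. The substitution $x=\tau\xi$ embeds $\cF$ in the field of Laurent series $\R(\xi)((\tau))$, and $\nu$ becomes the order in $\tau$.

\begin{lemma}
\label{lem:bounded-poles}
    For each $\theta\in\Theta$, there is an integer $C$ such that $\nu(\theta f)\geq-C$ for all $f\in R$.
\end{lemma}

\begin{proof}
    Let $h\in R_m$ be a common denominator for the images of the generators of $R_m$ under $\theta,\partial_1,\dots,\partial_n$. Then $B=R_m[1/h]$ is preserved by these derivations, and in particular $R\subset B$. Let $z_1,\dots,z_p$ be the generators of $R_m$ together with $1/h$. Choose positive integers $c$ and $e$ such that $\nu(z_j)\geq-c$ and each $\theta z_j$ is a polynomial of degree at most $e$ in $z$. If $f$ is a polynomial of degree $d$ in $z$, then
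    \begin{equation}
    \label{eq:linear-poles}
        \nu(\theta^kf)\geq-c(d+ke).
    \end{equation}
    Set $C=c(e+1)+1$. With one more indeterminate $\eta$, define
    \[
        \Phi\colon B\longrightarrow\R(\xi)[\eta]((\tau)),\qquad\Phi(f)=\sum_{k\geq0}\frac{\eta^k\tau^{Ck}}{k!}\,(\theta^kf)(\tau\xi).
    \]
    The series converges $\tau$-adically by \eqref{eq:linear-poles}, and $\Phi$ is a homomorphism of $\R$-algebras by the Leibniz rule. If $f$ is a generator of $R_m$, then \eqref{eq:linear-poles} shows that the terms with $k\geq1$ have positive order. Consequently,
    \begin{equation}
    \label{eq:Phi-low}
        \Phi(f)=f(q)+O(\tau)\qquad\text{for all }f\in R_m.
    \end{equation}

    We claim that $\Phi(R_k)$ involves no negative powers of $\tau$, for every $k$. This holds for $k\leq m$. Suppose that it holds for $k-1\geq m$ but fails for $k$. Then
    \[
        \Phi(J_k)=\tau^{-\ell}v+O(\tau^{-\ell+1}),
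    \]
    where $\ell>0$ and $v$ is a nonzero vector of real rational functions of $(\xi,\eta)$. By \eqref{eq:Phi-low}, the coefficient of $\tau^{-2\ell}$ in $\Phi(Q_k(J_k))$ is $Q_{k,q}(v)$, where $Q_{k,q}$ is the value of the form $Q_k$ at $q$. This coefficient is nonzero because $Q_{k,q}$ is positive definite. On the other hand, $Q_k(J_k)\in T_k$ by Lemma~\ref{lem:quadratic}, so $\Phi(Q_k(J_k))=O(\tau^{-\ell})$. This contradiction proves the claim.

    For $f\in R$, the coefficient of $\eta$ in $\Phi(f)$ is $\tau^C(\theta f)(\tau\xi)$, so $\nu(\theta f)\geq-C$.
\end{proof}

A meromorphic germ of nonnegative order, such as $x^1/x^2$, need not be analytic. It is analytic if the same bound holds for all of its derivatives.

\begin{lemma}
\label{lem:removable}
    If $h\in\cF$ satisfies $\nu(\partial^Ih)\geq0$ for every multi-index $I$, then $h\in\cO$.
\end{lemma}

\begin{proof}
    Write $h(\tau\xi)=\sum_{k\geq0}h_k(\xi)\tau^k$, where $h_k$ is a rational function homogeneous of degree $k$. If $|I|=k+1$, then $\partial^Ih_k$ is the coefficient of $\tau^{-1}$ in $(\partial^Ih)(\tau\xi)$, and so it vanishes. Thus each $h_k$ is a polynomial, and $\hat h=\sum_kh_k$ lies in $\R[[x]]$. If $h=f_1/f_2$ with $f_1,f_2\in\cO$, then $f_1=f_2\hat h$. Since $\R[[x]]$ is faithfully flat over $\cO$, we get $f_1\in f_2\cO$.
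\end{proof}

\begin{lemma}
\label{lem:frame}
    There are functions $y^1,\dots,y^r\in\cA$ and a basis $\theta_1,\dots,\theta_r$ of $\Theta$ with $\theta_jy^l=\delta_{jl}$ such that, after shrinking $U$, the functions $\theta_jf$ are analytic on $U$ for all $f\in R$. Moreover,
    \begin{equation}
    \label{eq:commute}
        \theta_j\partial_if=\partial_i\theta_jf+\sum_l(\theta_j\partial_iy^l)\,\theta_lf\qquad\text{for all }f\in\cK.
    \end{equation}
\end{lemma}

\begin{proof}
    Let $V=\{f\in\cK:\nu(f)\geq0\}$. This is a discrete valuation ring containing $\cA[1/\sigma]$. Take any basis of $\Theta$, and write $\vartheta f\in\cK^r$ for the vector of its values on $f$. Let $\Lambda\subset\cK^r$ be the $V$-module generated by the vectors $\vartheta f$ with $f\in\cA$. It spans $\cK^r$, since a derivation vanishing on $\cA$ is zero. It is finitely generated by Lemma~\ref{lem:bounded-poles}. So $\Lambda$ is free of rank $r$, and by Nakayama's lemma it has a basis of the form $\vartheta y^1,\dots,\vartheta y^r$ with $y^l\in\cA$.

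    Let $\theta_1,\dots,\theta_r$ be the basis of $\Theta$ with $\theta_jy^l=\delta_{jl}$. Then $\vartheta f=\sum_l(\theta_lf)\,\vartheta y^l$ for all $f\in\cK$. By the quotient rule, $\vartheta f\in\Lambda$ whenever $f\in\cA[1/\sigma]$. Hence $\theta_lf\in V$ for all $f\in R$.

    The commutator $[\theta_j,\partial_i]$ annihilates $x^1,\dots,x^n$, so it belongs to $\Theta$. Evaluating it on the $y^l$ gives \eqref{eq:commute}. Since $\partial_iy^l\in R$, this identity shows that the ring generated by $R$ and all of the $\theta_jf$, $f\in R$, is preserved by each $\partial_i$. This ring is contained in $V$, and hence in $\cO$ by Lemma~\ref{lem:removable}.

    Finally, shrink $U$ so that the finitely many functions $\theta_ju_a$ and $\theta_j\partial_iy^l$ are analytic on it. By \eqref{eq:commute} and induction on $|I|$, so are all of the $\theta_j\partial^Iu_a$, and therefore so are all of the $\theta_jf$ with $f\in R$.
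\end{proof}

\section{Deducing Algebraicity}
\label{sec:algebraic}

We now assemble the derivations of Lemma~\ref{lem:frame} into a single derivation $D$ with values in a vector bundle of rank $r$. Its graph is dense (Lemma~\ref{lem:dense}) and is spanned by eigenvectors of an elliptic operator (Lemma~\ref{lem:operator}). These two facts force $r=0$. We then complete the proof of Theorem~\ref{thm:main}.

\subsection{The transverse bundle}

Cover $M$ by finitely many charts $(U,x,y,\theta)$ as in Lemma~\ref{lem:frame}. For each chart, $\partial_1,\dots,\partial_n,\theta_1,\dots,\theta_r$ form a basis of the derivations of $\cK$. The span of the $\partial_i$ is the span of all $\Gamma(f,\cdot)$ with $f\in\cA$, so it does not depend on the chart. Given a second chart $(U',x',y',\theta')$, we have
\[
    \theta_j'=\sum_lA_{jl}\theta_l+\sum_iB_{ji}\partial_i,\qquad B_{ji}=\theta_j'x^i,\qquad A_{jl}=\theta_j'y^l-\sum_iB_{ji}\,\partial_iy^l.
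\]
These coefficients are analytic on $U\cap U'$. The matrices $(A_{jl})$ are changes of basis in the space of derivations modulo the span of the $\partial_i$, so they satisfy the cocycle condition. They define a real vector bundle $E\to M$ of rank $r$, for which $\theta f=(\theta_1f,\dots,\theta_rf)$ is a section over $U$ whenever $f\in\cA$. On an overlap, the sections $\theta'f$ and $\theta f$ differ by a smooth $E$-valued vector field applied to $f$.

Averaging with a partition of unity, we obtain a linear map $D\colon\cA\to C^\infty(M,E)$ with $D(fh)=fDh+hDf$. In each chart,
\begin{equation}
\label{eq:D}
    Df=\theta f+Yf,
\end{equation}
where $Y=(Y_1,\dots,Y_r)$ is a tuple of smooth vector fields independent of $f$.

\begin{lemma}
\label{lem:dense}
    The graph $\{(f,Df):f\in\cA\}$ is dense in $L^2(M)\oplus L^2(M,E)$.
\end{lemma}

\begin{proof}
    Let $\Psi=(\psi_1,\dots,\psi_p)\colon M\to\R^p$ be an embedding whose components lie in $\cA$ and include the functions $x^i$ and $y^l$ of every chart. Extend it to the total space of $E^*$ by
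    \[
        \widetilde\Psi(q,e)=\Psi(q)+\langle e,D\Psi(q)\rangle.
    \]
    At $(q,0)$, the differential of $\widetilde\Psi$ sends $(v,e)\in T_qM\oplus E_q^*$ to $(v+\langle e,Y\rangle)\Psi+\langle e,\theta\Psi\rangle$. Suppose that this vanishes. The components $x^i$ give $v+\langle e,Y\rangle=0$, and the components $y^l$ then give $e=0$, so $v=0$ as well. Thus $\widetilde\Psi$ embeds a neighborhood of the zero section.

    Let $a\in C^\infty(M)$ and $w\in C^\infty(M,E)$. We can find $H\in C^\infty(\R^p)$ such that $H(\widetilde\Psi(q,e))=a(q)+\langle e,w(q)\rangle$ near the zero section. Setting $e=0$, and differentiating in $e$ there, gives
    \[
        H\circ\Psi=a,\qquad\sum_l(\partial_lH\circ\Psi)\,D\psi_l=w.
    \]
    Choose polynomials $H_k$ converging to $H$ in $C^1$ on a cube containing $\Psi(M)$. The functions $f_k=H_k\circ\Psi$ lie in $\cA$ and satisfy $Df_k=\sum_l(\partial_lH_k\circ\Psi)D\psi_l$. Therefore $(f_k,Df_k)\to(a,w)$ uniformly.
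\end{proof}

\begin{lemma}
\label{lem:operator}
    There are differential operators $L_E$ on $C^\infty(M,E)$ and $P\colon C^\infty(M)\to C^\infty(M,E)$, both of order at most two, such that $L_E$ has the same scalar principal symbol as $L$ and
    \[
        DLf=L_EDf+Pf\qquad\text{for all }f\in\cA.
    \]
\end{lemma}

\begin{proof}
    By a partition of unity, it suffices to work in one chart. There, \eqref{eq:commute} reads $\theta\partial_i=(\partial_i+C_i)\theta$ for analytic matrices $C_i$. Applying $\theta$ to \eqref{eq:L} gives $\theta Lf=L_E\theta f+P_0f$, where
    \[
        L_E=\sum_{i,j}g^{ij}(\partial_i+C_i)(\partial_j+C_j)+\sum_ib^i(\partial_i+C_i),\qquad P_0=\sum_{i,j}(\theta g^{ij})\partial_i\partial_j+\sum_i(\theta b^i)\partial_i.
    \]
    By \eqref{eq:D}, the desired identity holds with $P=P_0+YL-L_EY$. The terms of order three in $P$ cancel.
\end{proof}

The operator $L_E$ need not be self-adjoint for any metric on $E$. To produce an eigenvector, we use the following classical theorem.

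\begin{theorem}[{Keldysh; see \cite[Chapter~V, Theorem~8.1]{GK}}]
\label{thm:keldysh}
    On a complex Hilbert space, let $H$ be a self-adjoint operator in a Schatten class of finite exponent, and let $S$ be compact. If $H(I+S)$ is injective, then its generalized eigenvectors span a dense subspace.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:trdeg}]
    Suppose that $r>0$, and complexify all function spaces. Choose a metric on $E$ and a compatible connection $\nabla$. Then $-L_E=\nabla^*\nabla+B$, where $B$ has order at most one. For $z>0$, the operator $H=(z+\nabla^*\nabla)^{-1}$ lies in a Schatten class by Weyl's law. The operator $BH$ is compact, and has norm less than $1$ when $z$ is large. For such $z$, the operator $z-L_E$ is an isomorphism from the Sobolev space $W^{2,2}$ to $L^2$, with inverse $H(I+BH)^{-1}$. Theorem~\ref{thm:keldysh} applies to this inverse. Hence there are $\mu\in\C$ and a section $w\neq0$ with $L_Ew=\mu w$.

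    Consider the operator
    \[
        \mathbb L(a,v)=(La,\;L_Ev+Pa)
    \]
    on $L^2(M)\oplus L^2(M,E)$, with domain $W^{2,2}\oplus W^{2,2}$. It is triangular and $P\colon W^{2,2}\to L^2$ is bounded, so $z-\mathbb L$ is an isomorphism from this domain to $L^2\oplus L^2$. Thus $\mathbb L$ has compact resolvent. The vector $(0,w)$ is an eigenvector with eigenvalue $\mu$. Let $\Pi$ be the Riesz projection of $\mathbb L$ at $\mu$. It is bounded, it fixes the eigenvectors with eigenvalue $\mu$, and it annihilates all other eigenvectors.

    By Lemma~\ref{lem:operator}, if $\phi$ is an eigenfunction of $L$, then $(\phi,D\phi)$ is an eigenvector of $\mathbb L$ with the same eigenvalue. These vectors span the graph of $D$. So $\Pi$ maps this graph into the finite-dimensional space
    \[
        \{(\phi,D\phi):L\phi=\mu\phi\}.
    \]
    By Lemma~\ref{lem:dense}, the entire range of $\Pi$ lies in this space. In particular, $(0,w)=(\phi,D\phi)$ for some $\phi$. Then $\phi=0$ and $w=0$, a contradiction.
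\end{proof}

\subsection{Finishing the proof}

It remains to pass from the field $\cK$ to the ring $\cA$. The next lemma follows the principle, due to Seidenberg \cite{Seidenberg}, that a ring with enough derivations cannot be singular.

\begin{lemma}
\label{lem:etale}
    In the chart centered at $q$, there is some $a\in\cA$ with $a(q)\neq0$ such that $\cA[1/a]$ contains $1/\sigma$ and is a finitely generated \'etale $\R[x]$-algebra.
\end{lemma}

\begin{proof}
    By Propositions~\ref{prop:finite-type} and~\ref{prop:trdeg}, $\cK$ is a finite extension of $\R(x)$. Hence $\cK\otimes_{\R(x)}\cF$ is a finite product of fields, and the multiplication map $\cK\otimes_{\R(x)}\cF\to\cF$ is the projection onto one factor. Let $e$ be the idempotent of that factor. Since $\cO$ is flat over $\R[x]$, we may regard $R\otimes\cO=R\otimes_{\R[x]}\cO$ as a subring of this product. The derivations $\partial_i$ act on the product by the Leibniz rule. They preserve $R\otimes\cO$, and they annihilate the idempotent $e$.

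    It follows that $\{h\in\cO:he\in R\otimes\cO\}$ is an ideal of $\cO$ preserved by every $\partial_i$. It is nonzero, because $\cK=R\otimes_{\R[x]}\R(x)$ and we can clear denominators. Some derivative of a nonzero power series is a unit, so this ideal is all of $\cO$. Thus $e\in R\otimes\cO$.

    Choose $k$ with $e\in B\otimes\cO$, where $B=R_k$. The multiplication map sends $B\otimes\cO$ onto $\cO$, so it now identifies $\cO$ with a direct factor of $B\otimes\cO$. Reducing modulo $(x)^j$ and localizing at $q$, we find that the local ring $B_q$ satisfies
    \[
        B_q/(x)^j\cong\cO/(x)^j=\R[x]/(x)^j\qquad\text{for all }j\geq1.
    \]
    So $x^1,\dots,x^n$ generate the maximal ideal of $B_q$, and its completion is $\R[[x]]$. That is, the finitely generated $\R[x]$-algebra $B$ is \'etale at $q$. Choose $b\in B$ with $b(q)\neq0$ such that $B[1/b]$ is \'etale. The derivations $\partial_i$ preserve $B[1/b]$, so this ring contains $R$, and hence $\cA$. By Lemma~\ref{lem:sandwich}, $b=a_0/\sigma^j$ for some $a_0\in\cA$ and $j\geq0$. With $a=a_0\sigma$, we have $\cA[1/a]=B[1/b][1/\sigma]$, as required.
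\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By compactness, finitely many functions $a_1,\dots,a_\ell$ given by Lemma~\ref{lem:etale} have no common zero on $M$. Let $s=a_1^2+\dots+a_\ell^2$. The open sets $\{a_j\neq0\}$ cover $X=\Spec\cA[1/s]$, and each is of finite type and \'etale over affine $n$-space. Finite generation of an algebra can be checked on such a cover, so (a) follows. On each of these open sets, the matrix $(g^{ij})$ is regular and has invertible determinant. Hence $\Gamma$ defines a regular nondegenerate symmetric form on the cotangent bundle of $X$, and its dual is the tensor in (c).

    The map $M\to X(\R)$ is injective because $\cA$ separates points. It is a local diffeomorphism because the functions $x^i$ are local coordinates on both sides. Its image is open, compact, and connected, which proves (b).
\end{proof}

\section{Finite Product Bases Without a Group}
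\label{sec:exotic}

We turn to Theorem~\ref{thm:exotic}. Conjugating the Laplacian separately on each weight space of a torus action is the idea behind the isospectral constructions of Gordon \cite{Gordon} and Schueth \cite{Schueth}. We use it to obtain finite products (Lemma~\ref{lem:exotic-finite}), and then exhibit an infinite-dimensional Lie algebra which obstructs any submersion from a homogeneous space (Lemma~\ref{lem:exotic-no-group}).

Let $\HH$ be the quaternions, with orthonormal basis $(e_0,e_1,e_2,e_3)=(1,\qi,\qj,\qk)$. View $\Sph^4$ as the unit sphere in $\R\oplus\HH$. For $a\in\HH$, define a Killing field on $\Sph^4$ by
\[
    E_a(y_0,y)=(-\langle a,y\rangle,\;y_0a).
\]
The operator $\Omega=\sum_{l=0}^3E_{e_l}^2$ is unchanged if $(e_l)$ is replaced by another orthonormal basis, and so it commutes with $\SO(\HH)$. Consider the $2\pi$-periodic loop of unit quaternions
\[
    \gamma(t)=e^{\qi t/2}e^{\qj t/2}.
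\]
Let $M=(\R/2\pi\Z)\times(\R^4/2\pi\Z^4)\times\Sph^4$, with coordinates $t$ and $z=(z_0,\dots,z_3)$ on the first two factors. Set
\[
    Z=\partial_t,\qquad Z_l=\partial_{z_l}+E_{\gamma(t)e_l}\quad(0\leq l\leq3).
\]
Let $g$ be the metric which is round on $T\Sph^4$ and for which $Z,Z_0,\dots,Z_3$ are orthonormal and orthogonal to $T\Sph^4$. Its volume form is that of the product metric, and these five fields preserve it. Therefore
\[
    L=Z^2+\sum_{l=0}^3Z_l^2+L_{\Sph^4}.
\]

\begin{lemma}
\label{lem:exotic-finite}
    The manifold $(M,g)$ admits a finite product eigenbasis.
\end{lemma}

\begin{proof}
    Let $\cP_0$ be the algebra of complex polynomials in $e^{\pm it}$ and the linear coordinates of $(y_0,y)$, where $i=\sqrt{-1}$. Let $\cP=\bigoplus_{m\in\Z^4}e^{i\langle m,z\rangle}\cP_0$. By Lemma~\ref{lem:criterion}, applied to the real elements of $\cP$, it is enough to show that each summand is a union of finite-dimensional $L$-invariant subspaces.

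    Regard $m$ as a quaternion. For $F\in\cP_0$, we have $L(e^{i\langle m,z\rangle}F)=e^{i\langle m,z\rangle}L_mF$, where
    \[
        L_m=\partial_t^2-|m|^2+2iE_{\gamma(t)m}+\Omega+L_{\Sph^4}.
    \]
    Let $\rho_0(t)$ be the identity, and for $m\neq0$ define
    \[
        \rho_m(t)y=e^{\qi t/2}\,y\,m^{-1}e^{\qj t/2}m.
    \]
    This is a one-parameter subgroup of $\SO(\HH)$ whose entries are trigonometric polynomials in $t$, and $\rho_m(t)m=\gamma(t)m$. Let $Y_m$ be the Killing field on $\Sph^4$ which generates it. The substitution
    \[
        (U_mF)(t,y_0,y)=F(t,y_0,\rho_m(t)y)
    \]
    is an automorphism of $\cP_0$. It commutes with $\Omega$ and $L_{\Sph^4}$, and it satisfies $U_mE_{\gamma(t)m}=E_mU_m$ and $U_m\partial_t=(\partial_t-Y_m)U_m$. Thus
    \[
        U_mL_mU_m^{-1}=(\partial_t-Y_m)^2-|m|^2+2iE_m+\Omega+L_{\Sph^4}.
    \]
    For each $k\in\Z$ and $d\geq0$, the right side preserves the space of products of $e^{ikt}$ with polynomials of degree at most $d$ on $\Sph^4$. These spaces are finite-dimensional and span $\cP_0$.
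\end{proof}

\begin{lemma}
\label{lem:exotic-no-group}
    There is no Riemannian submersion $\pi\colon N\to M$ with $N$ a compact homogeneous Riemannian manifold.
\end{lemma}

\begin{proof}
    Suppose that there is one. We may assume that $N$ is connected, so that the identity component $G$ of its isometry group acts transitively.

    First, every closed $1$-form $\alpha$ of constant length on $N$ is $G$-invariant. Indeed, write $\alpha=\beta+df$ with $\beta$ harmonic. Since $G$ acts trivially on cohomology, $\beta$ is invariant, and so it has constant length. Evaluating at a critical point of $f$ shows that $|\beta|=|\alpha|$. Then $\|\alpha\|_{L^2}^2=\|\beta\|_{L^2}^2+\|df\|_{L^2}^2$ gives $df=0$.

    This applies to $\pi^*dt$ and $\pi^*dz_l$, whose dual vector fields are the horizontal lifts of $Z$ and $Z_l$. The $G$-invariant vector fields on $N$ form a finite-dimensional Lie algebra. It follows that $Z,Z_0,\dots,Z_3$ generate a finite-dimensional Lie algebra $\mathfrak l$ of vector fields on $M$.

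    Write $a=\gamma(t)$ and $b=\gamma'(t)\qi$. Then $\mathfrak l$ contains
    \[
        W=[Z,Z_1]=E_b\qquad\text{and}\qquad V=[Z_0,W]=[E_a,E_b].
    \]
    Up to a universal sign, $[[E_a,E_b],E_c]=E_{\langle a,c\rangle b-\langle b,c\rangle a}$. Applying this twice gives
    \[
        (\ad V)^2W=-\kappa W,\qquad\kappa=|a|^2|b|^2-\langle a,b\rangle^2.
    \]
    Since $\gamma^{-1}\gamma'=\frac12(\qi\cos t+\qj+\qk\sin t)$, we have $|b|^2=\frac12$ and $\langle a,b\rangle=-\frac12\cos t$. Hence $\kappa=\frac12-\frac14\cos^2t$. The field $V$ is tangent to $\Sph^4$, so $\ad V$ commutes with multiplication by functions of $t$. Therefore $\kappa^kW\in\mathfrak l$ for all $k\geq0$. These fields are linearly independent, because $\kappa$ is nonconstant and $b$ never vanishes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
    Lemmas~\ref{lem:exotic-finite} and~\ref{lem:exotic-no-group} settle the case $n=9$. For larger $n$, take the Riemannian product of $M$ with a flat torus. It admits a finite product eigenbasis, and a Riemannian submersion onto it would compose with the projection to give one onto $M$.
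\end{proof}

\appendix

\section{Finite Reconstruction Theorems}
\label{sec:reconstruction}

Here we prove Corollaries~\ref{cor:reconstruction} and~\ref{cor:spectrum}. By Theorem~\ref{thm:main}, we can choose $p$ so that $\psi=(\phi_0,\dots,\phi_p)$ embeds $M$, the function $s$ equals $S(\psi)$ for a polynomial $S$, and $\cA[1/s]=\R[\psi][1/s]$. Let $F_1,\dots,F_\ell$ generate the ideal of polynomial relations among the components of $\psi$. For some integer $e$ and polynomials $P_{ab}$, we have
\begin{equation}
\label{eq:presentation}
    F_j(\psi)=0,\qquad L\phi_a=-\lambda_a\phi_a,\qquad S(\psi)^e\,\Gamma(\phi_a,\phi_b)=P_{ab}(\psi)\qquad(a,b\leq p).
\end{equation}
These finitely many identities determine the action of $L$ on $\cA[1/s]$, by the chain rule
\begin{equation}
\label{eq:chain}
    L\big(H(\psi)\big)=\sum_aH_a(\psi)\,L\phi_a+\sum_{a,b}H_{ab}(\psi)\,\Gamma(\phi_a,\phi_b).
\end{equation}

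\begin{proof}[Proof of Corollary~\ref{cor:reconstruction}]
    The constant function $\phi_0$ equals $c_{000}$. So $\phi_0'=\phi_0$, and the two manifolds have the same volume. Expanding a given polynomial in the $\phi_i$ in the eigenbasis uses \eqref{eq:table} for only finitely many pairs $(i,j)$. If $K$ is large, the same polynomial in the $\phi_i'$ therefore has the same coefficients in the basis of $M'$. Moreover,
    \[
        \Gamma(\phi_a,\phi_b)=\tfrac12\sum_k(\lambda_a+\lambda_b-\lambda_k)\,c_{abk}\,\phi_k
    \]
    is a finite sum. We can thus choose $K$, depending only on $M$ and its basis, so that $\psi'=(\phi_0',\dots,\phi_p')$ satisfies \eqref{eq:presentation} on $M'$ and $s'=S(\psi')$ is a nonzero finite sum of eigenfunctions. If $s'$ vanished on an open set, so would each of its eigencomponents, contradicting unique continuation. Hence $U'=\{s'\neq0\}$ is dense in $M'$.

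    The assignment $\psi\mapsto\psi'$ defines a homomorphism $\iota\colon\cA[1/s]\to C^\infty(U')$, which intertwines the Laplacians by \eqref{eq:chain}. Those $f\in\cA$ for which $\iota f$ extends smoothly to $M'$ form an $L$-invariant algebra containing $\phi_0,\dots,\phi_p$. By Lemma~\ref{lem:criterion}, this algebra is $\cA$. We obtain a homomorphism $\iota\colon\cA\to C^\infty(M')$ intertwining the Laplacians.

    Such a map preserves mean values. It therefore preserves the $L^{2j}$ norms for all $j$, and hence the supremum norm. So it extends to a homomorphism $C(M)\to C(M')$, which is the pullback by a continuous map $\pi\colon M'\to M$. Since $\psi\circ\pi=\psi'$ and $\psi$ is an embedding, $\pi$ is smooth. By \eqref{eq:gamma}, $\iota$ preserves $\Gamma$, so $\pi$ is a Riemannian submersion. The dimensions agree, so $\pi$ is a Riemannian covering, and the volumes agree, so it is an isometry.
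\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
    Let $k_0\subset\R$ be the field generated by $\lambda_0,\dots,\lambda_p$ and the coefficients of $S$, the $F_j$, and the $P_{ab}$. Set $B=k_0[\psi][1/s]$. Then $B\otimes_{k_0}\R=\cA[1/s]$, and $L$ preserves $B$ by \eqref{eq:presentation} and \eqref{eq:chain}. By Lemma~\ref{lem:criterion}, the real span of $\cA\cap B$ is $\cA$. Each eigenvalue therefore occurs in the expansion of some $f\in\cA\cap B$. The elements $f,Lf,L^2f,\dots$ of $B$ are linearly dependent over $\R$, and hence over $k_0$. Every eigenvalue occurring in $f$ is thus algebraic over $k_0$.
\end{proof}

\end{document}
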